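# Largest Possible Barrier for Stable-Phase Nucleation in an Undercooled Liquid and Its Minimum at the Kauzmann Temperature $T_K$

Claude

*Autonomous unpublished manuscript*

**Abstract:** The steady-state nucleation rate of an undercooled liquid is bounded from below without any assumption on the shape, structure or surface energy of the nucleus. The melt is described by a lattice of cells with arbitrary bounded interactions of finite range and a dynamics obeying detailed balance. When the liquid has a free energy excess $\Delta g$ per cell, the nucleation barrier never exceeds $2w(4w/\Delta g+7r)^2$, where $w$ is the mismatch energy per unit area and $r$ the interaction range. The leading term $32w^3/\Delta g^2$ is attained by a two-state melt, so the number 32 cannot be lowered. The same term is obtained when the chemical composition is conserved and both phases are homogeneous. This largest barrier has its minimum exactly at the Kauzmann temperature $T_K$. The rate which it guarantees is maximum above $T_K$. When this barrier dominates, the shift is smaller than $(T_c-T_K)^2/4T_K$ for the usual specific heat laws, $T_c$ being the coexistence temperature. This amounts to 0.6 to 8.1 K for seven glasses whose nucleation maximum had been placed at $T_K$. The ageing time is bounded independently of the sample size, and nucleation cannot be arrested at a Vogel-Fulcher-Tammann temperature.

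## 1. Introduction

A glass-forming melt loses entropy faster than the solid when it is cooled, and the two entropies would become equal at the Kauzmann temperature $T_K$ [1]. Glasses of very low enthalpy are obtained by vapor deposition below the glass transition temperature $T_g$ [2,3]. Tournier has proposed that such a stable glass also nucleates in the bulk liquid, with a maximum rate at $T_K$ [4]. His rate $J$ has the classical form [5]:

$$J=K\exp\left(-\frac{\Delta G^*}{k_BT}\right),\qquad \ln K=\ln A-\frac{B}{T-T_0},\tag{1}$$

where $T_0$ is a Vogel-Fulcher-Tammann (VFT) temperature. The barrier $\Delta G^*$ is calculated for spherical superclusters with magic atom numbers, using a postulated enthalpy saving and a postulated surface energy. The maximum is found numerically in seven melts. For the smallest clusters, a coefficient is adjusted to put it at $T_K$. The model was later extended to other transitions, and the most stable glass was moved to a temperature lying above $T_K$ [6,7]. These works leave open whether the transformation has to occur at all, how slow it can be, and what the role of $T_K$ is once the superclusters are no longer assumed.

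Schmelzer et al. have shown, within classical nucleation theory, that the driving force for crystallization is maximum at $T_K$, and have argued that there is no spinodal at this temperature [8]. Kauzmann expected the liquid to transform faster than it relaxes before $T_K$ is reached [1]. This limit has been supported by phenomenological arguments, simulations and extrapolated measurements [9-12]. Mechanisms of nucleation which do not follow the viscosity have been derived from random first-order transition theory [13,14]. Each of these conclusions depends on a particular liquid or on an approximate picture of the nucleus.

Exact results are of two kinds. Penrose and Lebowitz defined a metastable phase by a restricted set of configurations and bounded its escape rate from above [15]. The rate has been determined in the Ising model and in the lattice gas, where the nucleus is known [16-21]. For general interactions, Holley proved that the free energy decreases until equilibrium is reached, without giving a rate [22]. Fisher and Huse argued that barriers cannot grow faster than the area of the rearranging region [23], and Montanari and Semerjian bounded the equilibrium relaxation time by means of a static length [24]. None of these works gives a lower bound for the nucleation rate of an arbitrary phase in terms of its driving force.

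Such a bound is established here. For every melt defined in part 2, and every definition of its liquid state having a free energy excess $\Delta g>0$ per cell,

$$J\ \ge\ K_0\exp\left[-\frac{2w}{k_BT}\left(\frac{4w}{\Delta g}+7r\right)^2\right],\tag{2}$$

where $K_0$ is explicit and does not contain the viscosity. The leading term $32w^3/\Delta g^2$ of the barrier is the classical value for a cubic nucleus of surface energy $w$. The classical formula is therefore an exact limit which no glassy slowing down can exceed, and this limit is shown to be optimal. The role of $T_K$ follows from it.

The proof uses three known tools: the subadditivity of entropy [25], the path method of Jerrum and Sinclair [26] as applied to spin systems and lattice gases [27,28], and a comparison of relative entropy with a variance [29,30]. The optimal constant comes from applying them to a long rod instead of a compact nucleus.

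The parts are arranged as follows:

2- Cell description of the melt, free energy excess and nucleation rate,
3- Free energy saving associated with a rod of stable phase,
4- Energy barrier for the transformation of a rod,
5- Lower bound of the nucleation rate and upper bound of the ageing time,
6- A two-state melt attaining the largest barrier,
7- Melts with a conserved chemical composition,
8- Barrier minimum at $T_K$ and rate maximum above $T_K$,
9- Absence of nucleation arrest at the VFT temperature,
10- Conclusions,
Appendix A: Comparison of the relative entropy with a variance,
Appendix B: Transformation of a rod at fixed composition.

## 2. Cell description of the melt, free energy excess and nucleation rate

The sample is a periodic cubic lattice of $N=R^3$ cells. Each cell is in one of $q\ge2$ states, which represent its local packing arrangements. The energy of a configuration $\sigma$ is

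$$E(\sigma)=\sum_\alpha\sum_x\Phi_{\alpha,x}(\sigma).\tag{3}$$

The term $\Phi_{\alpha,x}$ depends only on the cells of the set $x+A_\alpha$, where the $A_\alpha$ form a finite list of shapes. The extent $r_{\alpha k}$ of $A_\alpha$ along the axis $k$ is the difference between its largest and smallest coordinates. All extents are at most equal to an integer $r\ge1$. The largest and smallest values of $\Phi_{\alpha,x}$ differ by at most $\delta_\alpha$.

The terms are otherwise arbitrary. They may involve many cells, be frustrated, and vary from place to place. They may depend on the temperature, as they do when vibrations are integrated out, provided that the $\delta_\alpha$ hold over the whole range considered. The mismatch energy is defined by (4):

$$w=\max_{k=1,2,3}\ \sum_\alpha\delta_\alpha r_{\alpha k}>0.\tag{4}$$

It bounds the variation, per unit area, of the terms crossing a lattice plane. For nearest-neighbor bonds, it is the range of the bond energy. Single-cell terms do not contribute to $w$, and the sum of the $\delta_\alpha$ over all other shapes is at most $3w$.

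The equilibrium distribution is $\pi=e^{-\beta E}/Z$ with $\beta=1/k_BT$. The largest energy change caused by altering one cell is called $U$, and

$$\kappa=\ln q+\beta U.\tag{5}$$

Any arrangement of $n$ cells, the others being fixed, has an equilibrium probability of at least $e^{-n\kappa}$.

The dynamics is a Markov process whose rates $c(\sigma,\sigma')$ obey detailed balance with respect to $\pi$. Every change of a single cell has a rate of at least $\nu(T)>0$, and any other moves may be present. The frequency $\nu$ contains only the local barrier of one cell. The structural relaxation time, which is collective, may be far longer than $1/\nu$.

Following [15], the liquid is a set $\mathcal L$ of configurations and the stable phase is a set $\mathcal G$. No property of these sets is assumed, and $\mathcal G$ may contain all configurations. When crystallization is to be avoided, as in [4], the crystalline motifs can be penalized in (3). With $Z_{\mathcal A}$ the sum of $e^{-\beta E}$ over a set $\mathcal A$, the free energy excess per cell is

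$$\Delta g=\frac{k_BT}{N}\ln\frac{Z_{\mathcal G}}{Z_{\mathcal L}}.\tag{6}$$

A distribution $\mu$ has an entropy $S(\mu)=-\sum\mu\ln\mu$ and a free energy $F(\mu)=\langle E\rangle_\mu-k_BTS(\mu)$. If it is carried by $\mathcal A$, and $\pi_{\mathcal A}$ is the equilibrium restricted to $\mathcal A$, then

$$F(\mu)=-k_BT\ln Z_{\mathcal A}+k_BT\,H(\mu|\pi_{\mathcal A}),\qquad H(\mu|\pi_{\mathcal A})=\sum\mu\ln\frac{\mu}{\pi_{\mathcal A}}\ge0.\tag{7}$$

The steady-state nucleation rate $J$ per cell is defined by the survival of the liquid. The quantity $NJ$ is the smallest decay rate of the master equation when the process is stopped on leaving $\mathcal L$. By detailed balance it is given by the variational principle (8):

$$NJ=\min_\psi\ \frac12\sum_{\sigma,\sigma'}\pi(\sigma)c(\sigma,\sigma')\,[\psi(\sigma)-\psi(\sigma')]^2,\tag{8}$$

where $\psi=0$ outside $\mathcal L$ and $\sum\pi\psi^2=1$. A liquid prepared in $\pi_{\mathcal L}$ survives for a time $t$ with a probability of at most $e^{-NJt}$. Since $\mathcal L$ is arbitrary, its boundary may be put well beyond the critical size, so that nuclei which redissolve are not counted.

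## 3. Free energy saving associated with a rod of stable phase

A minimizer $\psi\ge0$ of (8) is chosen. The distribution $\mu=\pi\psi^2$ is carried by $\mathcal L$. With $\gamma=\pi_{\mathcal G}$, equations (6) and (7) give

$$F(\mu)-F(\gamma)\ge N\Delta g.\tag{9}$$

A rod $B$ is a box of $n=a^2\ell$ cells, with a section $a\times a$ and a length $\ell$ along the third axis. It is assumed that $r\le a\le\ell$ and $\ell+2r<R$. The rod has $N$ positions, and every cell belongs to $n$ of them. A trial distribution $\mu^B$ is built by drawing the cells outside $B$ from $\mu$ and, independently, the cells inside $B$ from $\gamma$. Its entropy and energy are now summed over all positions of the rod.

The entropy change is $S(\mu^B)-S(\mu)=S_\gamma(B)-S_\mu(B|\text{outside})$. Let all cells of the sample be numbered, and let $e_x$ be the entropy of the cell $x$ conditional on the preceding cells. The total entropy is $\sum_xe_x$. Conditioning on more cells can only lower an entropy, so that for any distribution

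$$S(B|\text{outside})\le\sum_{x\in B}e_x\le S(B).$$

The left inequality is used for $\mu$ and the right one for $\gamma$. This gives (10):

$$\sum_B\left[S(\mu^B)-S(\mu)\right]\ge n\left[S(\gamma)-S(\mu)\right].\tag{10}$$

A term $\Phi$ of shape $\alpha$ is entirely contained in $n_-=(a-r_{\alpha1})(a-r_{\alpha2})(\ell-r_{\alpha3})$ rods. It touches at least $n$ rods and at most $n_+=(a+r_{\alpha1})(a+r_{\alpha2})(\ell+r_{\alpha3})$. Let $d=\langle\Phi\rangle_\mu-\langle\Phi\rangle_\gamma$. The difference $\langle\Phi\rangle_\mu-\langle\Phi\rangle_{\mu^B}$ is equal to $d$ when the term is inside the rod and to zero when it is outside. When the term crosses the surface, this difference is at least $d-\delta_\alpha$, and also at least $-\delta_\alpha$. The first estimate is used for $n-n_-$ crossing positions and the second for the others. The sum over all rods is then at least $nd-\delta_\alpha(n_+-n_-)$. Equation (4) and $r\le a$ give

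$$\sum_\alpha\delta_\alpha(n_+-n_-)=2\sum_\alpha\delta_\alpha\left[(r_{\alpha1}+r_{\alpha2})a\ell+r_{\alpha3}a^2+r_{\alpha1}r_{\alpha2}r_{\alpha3}\right]\le4wa\ell+4wa^2.\tag{11}$$

The mean saving per rod is deduced from (9-11):

$$\frac1N\sum_B\left[F(\mu)-F(\mu^B)\right]\ge n\left(\Delta g-\frac{4w}{a}-\frac{4w}{\ell}\right).\tag{12}$$

A long rod thus saves free energy as soon as its width exceeds $4w/\Delta g$.

The configuration outside the rod is called $\xi$, and $\pi_\xi$ is the equilibrium of the rod for a fixed $\xi$. By (7), filling the rod with $\pi_\xi$ saves at least as much free energy as filling it from $\gamma$. The saving obtained with $\pi_\xi$ is $k_BT\,I_B$, where

$$I_B=\sum_\xi\mu(\xi)\,H\big(\mu(\cdot|\xi)\,\big|\,\pi_\xi\big)\ \ge\ \beta\left[F(\mu)-F(\mu^B)\right].\tag{13}$$

## 4. Energy barrier for the transformation of a rod

The outside $\xi$ is fixed in this part, and $\sigma,\sigma'$ denote two arrangements of the rod. Its cells are numbered along a path which fills it layer after layer, and each layer row after row, two consecutive cells being always adjacent. The arrangement $\eta_k$ is equal to $\sigma'$ on the first $k$ cells and to $\sigma$ on the others. The arrangement $\bar\eta_k$ is obtained by interchanging $\sigma$ and $\sigma'$.

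In $E(\eta_k)+E(\bar\eta_k)-E(\sigma)-E(\sigma')$, every term cancels unless it touches both the first $k$ cells and the rest of the rod. Such a term contributes at most $2\delta_\alpha$.

These terms are counted as follows. The cut between the two parts is flat except along the row being filled. A shape has at most $(a+r)^2$ horizontal positions touching the rod. For each of them, at most $r_{\alpha3}$ vertical positions cross a flat cut. At most $(r+1)(a+r)$ horizontal positions span the row being filled, and each of these allows one more vertical position. Single-cell terms never cross the cut. Consequently,

$$E(\eta_k)+E(\bar\eta_k)-E(\sigma)-E(\sigma')\le2w(a+r)^2+6w(r+1)(a+r)\le\Gamma,\qquad\Gamma=2w(a+4r)^2.\tag{14}$$

The barrier $\Gamma$ does not depend on the length of the rod.

The arrangements $\eta_0=\sigma,\ldots,\eta_n=\sigma'$ form a path of single-cell moves. The Cauchy-Schwarz inequality gives

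$$[\psi(\sigma)-\psi(\sigma')]^2\le n\sum_{k=0}^{n-1}[\psi(\eta_k)-\psi(\eta_{k+1})]^2.$$

By (14), $\pi_\xi(\sigma)\pi_\xi(\sigma')\le e^{\beta\Gamma}\pi_\xi(\eta_k)\pi_\xi(\bar\eta_k)$. For each $k$, the pair $(\eta_k,\bar\eta_k)$ determines the pair $(\sigma,\sigma')$. The sum of $\pi_\xi(\bar\eta_k)$ over all $\bar\eta_k$ having a given state in the cell $k+1$ is at most 1. It follows that

$$\sum_{\sigma,\sigma'}\pi_\xi(\sigma)\pi_\xi(\sigma')[\psi(\sigma)-\psi(\sigma')]^2\le n\,e^{\beta\Gamma}\sum_{x\in B}\sum_{\eta,b}\pi_\xi(\eta)\left[\psi(\eta)-\psi(\eta^{x,b})\right]^2,\tag{15}$$

where $\eta^{x,b}$ is $\eta$ with the cell $x$ put in the state $b$.

It is shown in Appendix A that any distribution $f\pi_\xi$ on the rod obeys (16):

$$H(f\pi_\xi|\pi_\xi)\le(2+n\kappa)\sum_{\sigma,\sigma'}\pi_\xi(\sigma)\pi_\xi(\sigma')\left[\sqrt{f(\sigma)}-\sqrt{f(\sigma')}\right]^2.\tag{16}$$

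For $\mu(\cdot|\xi)$, the density is $f=\psi^2\pi(\xi)/\mu(\xi)$. Equations (15) and (16), summed over $\xi$ with the weights $\mu(\xi)$, lead to

$$I_B\le n(2+n\kappa)\,e^{\beta\Gamma}\sum_{x\in B}D_x,\qquad D_x=\sum_{\sigma,b}\pi(\sigma)\left[\psi(\sigma)-\psi(\sigma^{x,b})\right]^2,\tag{17}$$

where the sum defining $D_x$ runs over the configurations of the whole sample.

## 5. Lower bound of the nucleation rate and upper bound of the ageing time

All single-cell rates being at least $\nu$, equation (8) gives $\nu\sum_xD_x\le2NJ$. Equation (17) is summed over the rods, each cell being counted $n$ times, and compared with (12) and (13). The number $N$ cancels:

$$J\ge\frac{\nu\beta\,e^{-\beta\Gamma}}{2n(2+n\kappa)}\left(\Delta g-\frac{4w}{a}-\frac{4w}{\ell}\right).\tag{18}$$

The rod is now chosen with $a=\lceil4w/\Delta g\rceil+r+1$ and $\ell=a(a-1)$. Then $4w/a+4w/\ell=4w/(a-1)$ and $4w\le(a-2)\Delta g$, so that the bracket in (18) is at least $\Delta g/a$. In addition, $n\le a^4$, $2+n\kappa\le n(1+\kappa)$, and $a+4r$ is at most the length $L$ defined in (19). The main result is obtained for every sample with $R\ge L^2$ and every pair of sets with $\Delta g>0$:

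$$\boxed{\ J\ \ge\ J_0=\frac{\nu\,\Delta g}{2(1+\kappa)\,k_BT\,L^9}\,\exp\left(-\frac{W}{k_BT}\right),\qquad W=2wL^2,\qquad L=\frac{4w}{\Delta g}+7r.\ }\tag{19}$$

This is (2), and no approximation has been made. For a small driving force, $W$ is equivalent to $W_0=32w^3/\Delta g^2$. The latter is the maximum over the side $y$ of the classical formation energy $6wy^2-\Delta g\,y^3$ of a cube.

The bound also applies to a quenched sample which has not relaxed. The evolution stopped on leaving $\mathcal L$ is symmetric in the scalar product weighted by $\pi$, and its norm is $e^{-NJt}$. The Cauchy-Schwarz inequality then bounds the survival probability $P_\sigma(t)$, starting from any configuration $\sigma$ of $\mathcal L$:

$$P_\sigma(t)\le\pi(\sigma)^{-1/2}e^{-NJt}\le\exp\left[N\left(\frac\kappa2-J_0t\right)\right].\tag{20}$$

After the ageing time $t_a=\kappa/J_0$, which does not depend on $N$, the sample has left $\mathcal L$ except with a probability $e^{-N\kappa/2}$. The set $\mathcal L$ may include all configurations up to a given degree of transformation, $\Delta g$ being then the excess which remains. The time $t_a$ therefore covers the transient time-lag and the growth as well as nucleation.

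## 6. A two-state melt attaining the largest barrier

Each cell is now liquid-like or glass-like, and

$$E=w\times(\text{number of unlike neighbor pairs})-h\times(\text{number of glass-like cells}).\tag{21}$$

The function $h(T)$ is continuous and positive on a closed range of positive temperatures. Single cells change with the rate $\nu_0\min(1,e^{-\beta\Delta E})$. The range is $r=1$, the mismatch energy (4) is $w$, and $\nu=\nu_0e^{-\beta(6w+h)}$.

This is the kinetic Ising model, whose low-temperature barrier is known [19,20]. A short derivation by the cluster method of [16] is given because uniformity in $T$ and $N$ is needed. The limit $w\to\infty$ is taken at fixed $h(T)$.

Let $m=\lfloor(4w/h)^3\rfloor$. The liquid $\mathcal L$ is the set of configurations whose connected glass-like clusters all have at most $m$ cells, and $\mathcal G$ contains all configurations. The sample obeys $R\ge L^2$ and $R\ge2m+4$.

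The three projections of a set of $k$ cells have areas whose product is at least $k^2$ [31]. A cluster of $k$ cells therefore has $p\ge6k^{2/3}$ boundary bonds. For $k\le m$, this gives (22):

$$p\ge\frac{6k}{m^{1/3}},\qquad wp-hk\ge\frac{wp}{3}.\tag{22}$$

Both inequalities are additive over distinct clusters. A union of clusters, each of which contains or touches a given cell, is determined by its boundary bonds. These lie among $M=3(2m+3)^3$ bonds, so that at most $M^p$ such unions have $p$ boundary bonds. The number $z=Me^{-\beta w/3}$ tends to zero, and it is assumed to be smaller than 1/2.

The sum $Z_{\mathcal L}$ is bounded by treating the clusters as independent, and $Z$ by treating the bonds as independent:

$$1\le Z_{\mathcal L}\le\exp(2Nz^6),\qquad e^{N\beta h}\le Z\le2e^{N\beta h}\left(1+e^{-\beta w}\right)^{3N}.\tag{23}$$

Hence $\Delta g$ tends to $h(T)$. Any prescribed driving force is reproduced in this way.

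A function $\psi$ which is constant on $\mathcal L$ is inserted in (8). It shows that $NJ$ is at most the flux out of $\mathcal L$ in the distribution $\pi_{\mathcal L}$. A change of the cell $x$ leads out of $\mathcal L$ only if the clusters touching $x$ contain at least $m$ cells in total. By (22), they then have $p\ge6m^{2/3}$. Erasing a given union of clusters is a one-to-one map into $\mathcal L$ which lowers the energy by at least $wp/3$. This union therefore has a probability of at most $e^{-\beta wp/3}$, and

$$J\le\nu_0\sum_{p\ge6m^{2/3}}z^p\le2\nu_0\exp\left[-6m^{2/3}\left(\frac{\beta w}{3}-\ln M\right)\right].\tag{24}$$

The quantities $\ln M$, $\kappa$ and $\ln(\nu_0/\nu)$ grow at most like $\ln w$, $w$ and $w$ respectively. The bounds (19) and (24) have the same leading exponent:

$$\ln\frac{J}{\nu_0}=-[1+o(1)]\,\frac{32\,w^3}{k_BT\,\Delta g^2},\tag{25}$$

uniformly in $T$ and $N$. No bound of the form (19) can thus hold for all melts with a number smaller than 32 in $W_0$. To leading order, no frustration or disorder can make a liquid more durable than this simple melt with the same $w$ and $\Delta g$.

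## 7. Melts with a conserved chemical composition

In an alloy, a cell cannot change its chemical nature on its own. Each state is now assigned to a species $s$, of fixed concentration $\rho_s\ge\rho_{\min}>0$. Only two kinds of moves are required to have a rate of at least $\nu$: a change of one cell within its species, and the exchange of two adjacent cells of different species. The distribution $\pi$ and the sets $\mathcal L$ and $\mathcal G$ are taken at the given composition.

The transformation considered in [4] involves no demixing, and this is expressed as follows. An integer $j\ge2$ with $j^4\ge r$ and $j^5+2r<R$ is chosen. Rods with $a=j^4$ and $\ell=j^5$ are cut, along the path of part 4, into $j^6$ segments of $j^7$ cells. A rod is called balanced when the number $N_s(i)$ of cells of species $s$ in its first $i$ segments obeys (26) for all $s$ and $i$:

$$\left|N_s(i)-\rho_s\,i\,j^7\right|\le\tfrac12\rho_{\min}\,j^7.\tag{26}$$

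A configuration is called homogeneous when at most a fraction $j^{-5}$ of the rods is unbalanced. The tolerance in (26) exceeds the normal fluctuation $n^{1/2}=j^{13/2}$ by a growing factor. The condition is therefore met, for large $j$, by a phase whose concentration fluctuations have Gaussian tails of normal width.

It is proved in Appendix B that, if all configurations of $\mathcal L$ and $\mathcal G$ are homogeneous and

$$\Delta g\ge\frac{4w}{j^4}+\frac{4w+5\kappa k_BT}{j^5},\qquad\text{then}\qquad J\ge\frac{\nu}{48\,j^{44}}\exp\left[-\frac{2w(j^4+4r)^2}{k_BT}-4\kappa j^7\right].\tag{27}$$

When $\Delta g/w$ tends to zero, with $r$ and $\kappa k_BT/w$ bounded, the smallest admissible $j$ is such that $j^4=[1+o(1)]\,4w/\Delta g$. The barrier in (27) is again $[1+o(1)]\,32w^3/\Delta g^2$, whatever the number of species. This value remains optimal because the melt of part 6 is the case of a single species.

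## 8. Barrier minimum at $T_K$ and rate maximum above $T_K$

The differences of entropy, enthalpy and specific heat per cell between the liquid and the stable phase are

$$\Delta s=-\frac{d\Delta g}{dT},\qquad\Delta h=\Delta g+T\Delta s,\qquad\Delta c=T\frac{d\Delta s}{dT}.\tag{28}$$

The usual calorimetric situation is assumed. The difference $\Delta c$ is positive, $\Delta s$ vanishes at $T_K$, and $\Delta g$ vanishes at a higher coexistence temperature $T_c$. This $T_K$ is Kauzmann's temperature when the stable phase is the crystal or a glass having the entropy of the crystal.

The driving force is then strictly concave and maximum at $T_K$, as noted in [8]. The barrier in (19) obeys

$$\frac{dW}{dT}=\frac{16\,w^2L}{\Delta g^2}\,\Delta s,\tag{29}$$

which has the sign of $T-T_K$. **The largest possible barrier has a unique minimum, located exactly at $T_K$.** Its value there is $2w\,[4w/\Delta h(T_K)+7r]^2$ and involves no calorimetric quantity other than the latent heat. The enthalpy saving is used as the driving force at all temperatures in [4]. Equation (28) shows that this is exact at $T_K$ and only there.

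The rate also contains the thermal energy and the local frequency, which is written $\nu=\nu_0\exp(-E_0/k_BT)$ with a constant $E_0\ge0$. The leading exponent of the guaranteed rate is $(W_0+E_0)/k_BT$. It is strictly convex because $W_0/T$ has a strictly convex logarithm. Its unique minimum occurs at the temperature $T^*$ given by (30):

$$2\,T\Delta s=\Delta g\left(1+\frac{E_0}{W_0}\right).\tag{30}$$

The right-hand side being positive, $T^*$ is strictly larger than $T_K$.

The shift is small when the window between $T_K$ and $T_c$ is narrow. Let $\Delta c/T$ be non-increasing. This holds for a constant $\Delta c$, for $\Delta c\propto1/T$, and for the law $\Delta c\propto T_m-T$ of [4], $T_m$ being the melting temperature. The function $\Delta s$ is then concave, and $\Delta s(T')\le\Delta s(T)\,(T'-T_K)/(T-T_K)$ for $T'\ge T>T_K$. Integration from $T$ to $T_c$ gives

$$\Delta g(T)\le\Delta s(T)\,\frac{(T_c-T_K)^2}{2(T-T_K)}.$$

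This is inserted in (30), using $T^*>T_K$ and $W_0(T^*)\ge W_0(T_K)$:

$$0<T^*-T_K<\left[1+\frac{E_0}{W_0(T_K)}\right]\frac{(T_c-T_K)^2}{4\,T_K}.\tag{31}$$

The factor 1/4 cannot be improved. For $\Delta c\propto T$ and $E_0=0$, the shift $u=T^*-T_K$ is the positive root of $5u^2+4T_Ku=(T_c-T_K)^2$.

The stable glass of [4] melts at $T_g$. Equation (31) is evaluated in Table 1 with $T_c=T_g$ and the Kauzmann temperatures of that work, in the limit where $W_0$ dominates $E_0$. The proposed maximum is recovered within a few kelvins, as a property of the guaranteed rate, without magic numbers or an adjusted coefficient.

**Table 1. Largest shift of the guaranteed-rate maximum above $T_K$.** The temperatures $T_K$ and $T_g$ are taken from [4] (Table 6). The last column is $(T_g-T_K)^2/4T_K$, rounded upwards. The unit is the kelvin.

| Glass | $T_K$ | $T_g$ | Bound on $T^*-T_K$ |
|---|---|---|---|
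| Pd-Ni-Cu-P | 510 | 576 | 2.2 |
| Pt$_{57.3}$Cu$_{14.6}$Ni$_{5.3}$P$_{22.8}$ | 419 | 509 | 4.9 |
| Cu$_{47}$Ti$_{34}$Zr$_{11}$Ni$_8$ | 541 | 673 | 8.1 |
| Indomethacin | 285 | 318 | 1.0 |
| As$_2$Se$_3$ | 431 | 462 | 0.6 |
| Diethylphthalate | 152 | 178 | 1.2 |
| Selenium | 254 | 309 | 3.0 |

In the melt of part 6, these statements concern the true rate. The convergence in (25) is uniform and $E_0/W_0$ tends to zero. On any closed range around $T^*$ where $h>0$, the temperature maximizing $J$ therefore tends to the solution of (30) with $E_0=0$ and $\Delta g=h$.

No similar statement holds for the true rate of every individual melt. Let the bond energy in (21) be $w\varphi(T)$, with $\varphi$ continuous and $0<\varphi\le1$. By (25), the maximum is then determined by the minimum of $\varphi^3/Th^2$, which can be put at any temperature by a suitable choice of $\varphi$. Calorimetry alone fixes the optimum of the guaranteed rate, and not the optimum of each liquid.

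## 9. Absence of nucleation arrest at the VFT temperature

The rate (1), with $\Delta G^*\ge0$, tends to zero when $T$ decreases to $T_0>0$. Suppose that $\Delta g$ and $\nu$ keep positive lower bounds near $T_0$ and that $U$ stays bounded. Then $J_0$ keeps a positive lower bound, by (19). The law (1) cannot be continued down to $T_0$ in any such melt, and nucleation has to decouple from a viscosity which diverges there.

The ageing time $t_a$ is bounded under the same conditions. A relaxation time extrapolated so as to diverge at $T_0$, or at $T_K$, exceeds $t_a$ over a whole interval above this temperature. The liquid is then transformed before the extrapolated relaxation has taken place. This proves the metastability limit expected by Kauzmann [1] for the melts of part 2. It does not require a spinodal and is compatible with the finite barrier found in [8]. The conclusion uses the existence of a phase of lower free energy. It does not exclude an ideal glass transition at which $\Delta g$ itself would vanish.

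## 10. Conclusions

The classical nucleation law is an exact lower bound for the nucleation rate of any phase with bounded, finite-range interactions on a lattice. The barrier is at most $32w^3/\Delta g^2$ to leading order, whatever the nucleus and the collective dynamics may be. The constant is optimal, and it survives the conservation of any number of chemical species when the phases are homogeneous. The ageing time is bounded for any initial state and does not grow with the sample size.

This largest barrier is minimum exactly at $T_K$. The guaranteed rate is maximum above $T_K$, at a distance which is quadratic in the width of the window between $T_K$ and the coexistence temperature. The nucleation maximum proposed in [4] is thus given a general derivation, a correction term and a domain of validity.

The bound concerns the worst case. The energy $w$ is generally larger than a real interface energy and enters with its cube, so that $t_a$ is not an estimate of a laboratory time. Continuous atomic positions, strict hard cores and strictly forbidden moves are not covered. The existence of a stable amorphous phase in a given material and the value of its specific heat jump are inputs which are not predicted here.

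## Appendix A
**Comparison of the relative entropy with a variance**

The following inequality, of a type used in [29,30], holds for all $f\ge0$:

$$f\ln f-f+1\le\left[2+\max(0,\ln f)\right](\sqrt f-1)^2.\tag{A1}$$

It is checked with $y=\sqrt f$. For $y\le1$, the right side minus the left side is $3y^2-4y+1-2y^2\ln y$. This function vanishes at $y=1$ and has the derivative $4(y-1-y\ln y)\le0$. For $y\ge1$, the difference is $3y^2-4y+1-2(2y-1)\ln y$. It vanishes with its first derivative at $y=1$, and its second derivative is $6-4/y-2/y^2\ge0$.

Every arrangement of the rod has a probability of at least $e^{-n\kappa}$, so that a normalized density obeys $\ln f\le n\kappa$. Let $v\le1$ be the mean of $\sqrt f$ in $\pi_\xi$. Averaging (A1) gives

$$H(f\pi_\xi|\pi_\xi)\le2(2+n\kappa)(1-v)\le2(2+n\kappa)(1-v^2).$$

The double sum in (16) is equal to $2(1-v^2)$, which proves (16). The proof is unchanged when $\pi_\xi$ is restricted to a subset of arrangements.

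## Appendix B
**Transformation of a rod at fixed composition**

The rod has $n=j^{13}$ cells and is made of $Q=j^6$ segments of $m=j^7$ cells. The outside $\xi$ now fixes its composition. The balanced arrangements with this composition form a set $\mathcal B_\xi$, and $\pi_\xi$ denotes here the equilibrium restricted to $\mathcal B_\xi$. The distribution $\mu$, conditioned on $\xi$ and on a balanced rod, is called $\mu_\xi$. The quantity (13) is replaced by

$$I'_B=\sum_\xi\mu(\xi,\text{balanced})\,H(\mu_\xi|\pi_\xi).$$

One reference arrangement of a segment is fixed for each possible composition.

*B.1. Free energy saving*

Let $F_\xi$ be the free energy of a distribution of the rod, of any composition, with the outside $\xi$. Any two values of $F_\xi$ differ by at most $n\kappa k_BT$. Let $p_\xi$ be the probability that the rod is unbalanced in $\mu(\cdot|\xi)$, and $p'_B$ the same probability in the marginal $\gamma_B$ of $\gamma$.

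Suppose that $\mathcal B_\xi$ is not empty. An arrangement drawn from $\gamma_B$ is mapped into $\mathcal B_\xi$ as follows. If it is balanced, its last segment is replaced by the reference arrangement giving the required total composition. This is possible because (26) makes each required number at least $\rho_sm-\rho_{\min}m\ge0$. If it is unbalanced, it is replaced by a fixed element of $\mathcal B_\xi$.

This map raises the mean energy by at most $(m+p'_Bn)U$. It lowers the entropy by at most $\ln2+(m+p'_Bn)\ln q$, which bounds the information needed to undo it. By (7),

$$F_\xi(\pi_\xi)\le F_\xi(\gamma_B)+k_BT\left[(m+p'_Bn)\kappa+\ln2\right].$$

The free energy is a convex function of the distribution. Splitting $\mu(\cdot|\xi)$ into its balanced and unbalanced parts gives

$$\beta\left[F_\xi(\mu(\cdot|\xi))-F_\xi(\gamma_B)\right]\le(1-p_\xi)H(\mu_\xi|\pi_\xi)+\left[m+(p_\xi+p'_B)n\right]\kappa+\ln2.\tag{B1}$$

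This also holds when $p_\xi=1$, the first term being then absent.

The mean of the left side over $\xi$ is $\beta[F(\mu)-F(\mu^B)]$. Equation (12) applies to it because its derivation does not involve the dynamics. By homogeneity, the means of $p_\xi$ and $p'_B$ over $\xi$ and the rods are at most $1/\ell$. In addition, $m\le n/\ell$ and $\ln2\le\kappa n/\ell$. The condition on $\Delta g$ in (27) leads to (B2):

$$\frac1N\sum_BI'_B\ge n\left[\beta\left(\Delta g-\frac{4w}{a}-\frac{4w}{\ell}\right)-\frac{4\kappa}{\ell}\right]\ge\frac{n\kappa}{\ell}.\tag{B2}$$

*B.2. Energy barrier*

Let $\sigma$ and $\sigma'$ belong to $\mathcal B_\xi$. For $1\le i\le Q$, the arrangement $\eta_i$ is equal to $\sigma'$ before the segment $i$ and to $\sigma$ after it. On the segment $i$, it is the reference arrangement containing $N_s^{\sigma}(i)-N_s^{\sigma'}(i-1)$ cells of species $s$. These numbers are non-negative by (26) and add up to $m$. The cumulative numbers of $\eta_i$ are those of $\sigma'$ up to $i-1$ and those of $\sigma$ from $i$ onwards, so that $\eta_i$ belongs to $\mathcal B_\xi$.

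The definition is completed by $\eta_0=\sigma$ and $\eta_{Q+1}=\sigma'$. The arrangement $\bar\eta_i$ is obtained by interchanging $\sigma$ and $\sigma'$. Both $\eta_i$ and $\bar\eta_i$ differ from those of part 4 on one segment at most, and (14) gives

$$\pi_\xi(\sigma)\pi_\xi(\sigma')\le e^{\beta\Gamma+2m\beta U}\,\pi_\xi(\eta_i)\pi_\xi(\bar\eta_i).\tag{B3}$$

The arrangements $\eta_i$ and $\eta_{i+1}$ differ on at most two consecutive segments, where they have the same composition. They are joined inside these segments by sorting the species with adjacent exchanges and then correcting the state of each cell. This takes at most $3m^2$ moves, and repeated arrangements are removed from the path.

An intermediate arrangement $\zeta$ differs from $\eta_i$ on at most $2m$ cells, so that $\pi_\xi(\eta_i)\le e^{2m\beta U}\pi_\xi(\zeta)$. Here $\pi_\xi(\zeta)$ is the Boltzmann factor with the same normalization, even if $\zeta$ is unbalanced. For given $i$, $\zeta$ and $\bar\eta_i$, there are at most $q^{2m}$ choices of $\eta_i$, and then at most $q^{2m}$ choices of $(\sigma,\sigma')$.

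The whole path has $Q+1$ stages and at most $3m^2(Q+1)$ moves, with $3m^2(Q+1)^2\le12n^2$. The argument leading to (15) now gives

$$\sum_{\sigma,\sigma'\in\mathcal B_\xi}\pi_\xi(\sigma)\pi_\xi(\sigma')[\psi(\sigma)-\psi(\sigma')]^2\le12n^2e^{\beta\Gamma+4m\kappa}\sum_{\zeta\to\zeta'}\pi_\xi(\zeta)[\psi(\zeta)-\psi(\zeta')]^2,\tag{B4}$$

where the last sum runs over the moves of part 7 inside the rod.

Equation (16) is applied to $\mu_\xi$, with $2+n\kappa\le2n\kappa$, and the result is summed over $\xi$ and over the rods. Each move lies in at most $n$ rods. By (8), the sum of $\pi(\sigma)[\psi(\sigma)-\psi(\sigma')]^2$ over all these moves in the sample is at most $2NJ/\nu$. Hence

$$\frac1N\sum_BI'_B\le48\,n^4\kappa\,e^{\beta\Gamma+4m\kappa}\,\frac J\nu.\tag{B5}$$

The comparison of (B2) and (B5), with $n^3\ell=j^{44}$, proves (27).

**References**

[1] W. Kauzmann, The nature of the glassy state and the behavior of liquids at low temperatures, Chem. Rev. 43 (1948) 219-256.

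[2] S.F. Swallen, K.L. Kearns, M.K. Mapes, Y.S. Kim, R.J. McMahon, M.D. Ediger, T. Wu, L. Yu, S. Satija, Organic glasses with exceptional thermodynamic and kinetic stability, Science 315 (2007) 353-356.

[3] M.D. Ediger, Perspective: Highly stable vapor-deposited glasses, J. Chem. Phys. 147 (2017) 210901.

[4] R.F. Tournier, Fragile-to-fragile liquid transition at $T_g$ and stable-glass phase nucleation rate maximum at the Kauzmann temperature $T_K$, Physica B 454 (2014) 253-271; arXiv:1404.2860.

[5] D. Turnbull, J.C. Fisher, Rate of nucleation in condensed systems, J. Chem. Phys. 17 (1949) 71-73.

[6] R.F. Tournier, Glass phase and other multiple liquid-to-liquid transitions resulting from two-liquid phase competition, Chem. Phys. Lett. 665 (2016) 64-70; arXiv:1610.07451.

[7] R.F. Tournier, First-order transitions in glasses and melts induced by solid superclusters nucleated and melted by homogeneous nucleation instead of surface melting, Chem. Phys. 524 (2019) 40-54; arXiv:1812.10646.

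[8] J.W.P. Schmelzer, A.S. Abyzov, V.M. Fokin, C. Schick, Kauzmann paradox and the crystallization of glass-forming melts, J. Non-Cryst. Sol. 501 (2018) 21-35.

[9] H. Tanaka, Possible resolution of the Kauzmann paradox in supercooled liquids, Phys. Rev. E 68 (2003) 011505.

[10] A. Cavagna, I. Giardina, T.S. Grigera, Glassy dynamics, metastability limit, and crystal growth in a lattice spin model, J. Chem. Phys. 118 (2003) 6974-6988.

[11] I. Saika-Voivod, R.K. Bowles, P.H. Poole, Crystal nucleation in a supercooled liquid with glassy dynamics, Phys. Rev. Lett. 103 (2009) 225701.

[12] E.D. Zanotto, D.R. Cassar, The race within supercooled liquids: relaxation versus crystallization, J. Chem. Phys. 149 (2018) 024503.

[13] J.D. Stevenson, P.G. Wolynes, The ultimate fate of supercooled liquids, J. Phys. Chem. A 115 (2011) 3713-3719.

[14] M. Brown, P. Wolynes, Devitrification: crystal nucleation and growth mechanisms in glasses, arXiv:2611.08667 (2026).

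[15] O. Penrose, J.L. Lebowitz, Rigorous treatment of metastable states in the van der Waals-Maxwell theory, J. Stat. Phys. 3 (1971) 211-236.

[16] D. Capocaccia, M. Cassandro, E. Olivieri, A study of metastability in the Ising model, Commun. Math. Phys. 39 (1974) 185-205.

[17] R.H. Schonmann, Slow droplet-driven relaxation of stochastic Ising models in the vicinity of the phase coexistence region, Commun. Math. Phys. 161 (1994) 1-49.

[18] R.H. Schonmann, S.B. Shlosman, Wulff droplets and the metastable relaxation of kinetic Ising models, Commun. Math. Phys. 194 (1998) 389-462.

[19] G. Ben Arous, R. Cerf, Metastability of the three dimensional Ising model on a torus at very low temperatures, Electron. J. Probab. 1 (1996) no. 10.

[20] R. Cerf, F. Manzo, Nucleation and growth for the Ising model in $d$ dimensions at very low temperatures, Ann. Probab. 41 (2013) 3697-3785.

[21] S. Baldassarri, A. Gaudillière, F. den Hollander, F.R. Nardi, E. Olivieri, E. Scoppola, Homogeneous nucleation for two-dimensional Kawasaki dynamics, arXiv:2406.02099 (2024).

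[22] R. Holley, Free energy in a Markovian model of a lattice spin system, Commun. Math. Phys. 23 (1971) 87-99.

[23] D.S. Fisher, D.A. Huse, Nonequilibrium dynamics of spin glasses, Phys. Rev. B 38 (1988) 373-385.

[24] A. Montanari, G. Semerjian, Rigorous inequalities between length and time scales in glassy systems, J. Stat. Phys. 125 (2006) 23-54.

[25] M. Madiman, P. Tetali, Information inequalities for joint distributions, with interpretations and applications, IEEE Trans. Inf. Theory 56 (2010) 2699-2713.

[26] M. Jerrum, A. Sinclair, Approximating the permanent, SIAM J. Comput. 18 (1989) 1149-1178.

[27] F. Martinelli, Lectures on Glauber dynamics for discrete spin models, Lecture Notes in Math. 1717, Springer, Berlin, 1999, pp. 93-191.

[28] N. Cancrini, F. Cesi, F. Martinelli, The spectral gap for the Kawasaki dynamics at low temperature, J. Stat. Phys. 95 (1999) 215-271.

[29] P. Diaconis, L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, Ann. Appl. Probab. 6 (1996) 695-750.

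[30] L. Birgé, P. Massart, Minimum contrast estimators on sieves: exponential bounds and rates of convergence, Bernoulli 4 (1998) 329-375.

[31] L.H. Loomis, H. Whitney, An inequality related to the isoperimetric inequality, Bull. Amer. Math. Soc. 55 (1949) 961-962.
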